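\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnv}[thm]{Convention}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{Z}}_{> 0}}
\newcommand{\Nz}{{\mathbb{Z}}_{\geq 0}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\rank}{{\operatorname{rank}}}
\newcommand{\rc}{{\operatorname{rc}}}
\newcommand{\Gr}{{\operatorname{Gr}}}
\newcommand{\cH}{\check{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\chs}{compact Hausdorff space}

\title{The exact radius of comparison of $C (X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
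We compute the radius of comparison of $C (X)$ for every \chs~$X$.
Let $d$ be the covering dimension of~$X$.
If $d \geq 3$ is odd, then $\rc (C (X)) = (d - 3) / 2$.
If $d = 2 m \geq 4$, then $\rc (C (X)) = m - 1$ when some complex vector bundle
over a closed subset of $X$ has nonzero $m$-th integral Chern class,
and $\rc (C (X)) = m - 2$ otherwise.
The value is $0$ for $d \leq 3$ and $\infty$ for $d = \infty$.
In particular,
\[
\rc (C (X)) \geq \frac{\dim (X) - 4}{2},
\]
which improves Phillips's bound $(\dim (X) - 7) / 2$.
The new bound is attained by the cubes $[0, 1]^{2 m}$ with $m \geq 2$,
and this answers a question of Elliott and Niu.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec_Intro}

Toms~\cite{Tms1} attached to a stably finite unital C*-algebra~$A$
a number $\rc (A)$, its radius of comparison,
which measures how far traces are from determining Cuntz comparison in~$A$.
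The first case to understand is $A = C (X)$ for a \chs~$X$,
since it governs the building blocks of AH~algebras.
Even in this case the value has been known only up to an additive error.
The purpose of this paper is to determine it.

Write $\dim (X)$ for the covering dimension of~$X$.
The known upper bound is
\begin{equation}\label{Eq_Upper}
\rc (C (X)) \leq \max \bigl( 0, \, \lfloor \dim (X) / 2 \rfloor - 1 \bigr);
\end{equation}
see \cite{Tms2}, \cite{RT}, and Subsection~4.1 of~\cite{BRTTW}.
There are two general lower bounds.
For metrizable~$X$, Elliott and Niu~\cite{EN} proved that
$\rc (C (X)) \geq \frac{1}{2} (\dim_{\Q} (X) - 4)$,
where $\dim_{\Q}$ is rational cohomological dimension.
When $\dim_{\Q} (X) = \dim (X) = d$, this determines $\rc (C (X))$ for odd~$d$.
For even~$d$ it leaves the two values $\frac{d}{2} - 1$ and $\frac{d}{2} - 2$,
and they asked whether the second one occurs.
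In general $\dim_{\Q} (X)$ can be $1$ while $\dim (X)$ is arbitrarily large.
Phillips~\cite{Ph} obtained a bound in terms of covering dimension, namely
\begin{equation}\label{Eq_Ph}
\rc (C (X)) \geq \frac{\dim (X) - 7}{2}.
\end{equation}
More precisely, Theorem~3.3 of~\cite{Ph} has $4$, $5$, $6$, or~$7$ in place of~$7$
according as $\dim (X)$ is congruent to $0$, $1$, $2$, or~$3$ modulo~$4$.
To our knowledge these are the best estimates available.

We prove (Theorem~\ref{T_Main} below) that for every \chs~$X$
with $3 \leq \dim (X) < \infty$,
\begin{equation}\label{Eq_Main}
\rc (C (X)) =
\begin{cases}
m - 1 & \text{if $\dim (X) = 2 m + 1$,} \\
m - 1 & \text{if $\dim (X) = 2 m$ and $X$ carries a nonzero $c_m$,} \\
m - 2 & \text{if $\dim (X) = 2 m$ and $X$ carries no nonzero $c_m$.}
\end{cases}
\end{equation}
Here we say that $X$ \emph{carries a nonzero $c_m$}
if there are a closed set $Y \subset X$ and a complex vector bundle $E$ over~$Y$
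whose Chern class $c_m (E) \in \cH^{2 m} (Y; \Z)$ is not zero.
In the remaining dimensions the value is already given
by (\ref{Eq_Upper}) and~(\ref{Eq_Ph}).
It follows that (\ref{Eq_Ph}) holds with $4$ in place of~$7$.
After rounding, this raises Phillips's lower bound by $1$, $1$, and~$2$
in the residue classes $1$, $2$, and~$3$ modulo~$4$.
No further improvement in terms of $\dim (X)$ is possible in any dimension.

Some examples show what happens in dimension $2 m \geq 4$.
A compact connected manifold gives $m - 1$ if it is closed and orientable,
and gives $m - 2$ if it has nonempty boundary.
Thus $\rc \bigl( C ([0, 1]^{2 m}) \bigr) = m - 2$,
and the question of Elliott and Niu has a positive answer.
More generally, the group $\cH^{2 m} (X; \Z)$ decides between the two values
unless it is nonzero and annihilated by $(m - 1)!$.
In that exceptional case the answer is more delicate.
The Moore space $S^{2 m - 1} \cup_k D^{2 m}$ gives $m - 2$
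exactly when $k$ divides $(m - 1)!$.
For $m \geq 3$, there are homotopy equivalent finite complexes,
both of dimension $2 m$, which give different values.
So (\ref{Eq_Main}) cannot be replaced by a formula involving only
the dimension and the homotopy type of~$X$.

The lower bound is proved in two steps.
First, a variant of the argument of~\cite{Ph} shows that
$\rc (C (X)) \leq r$ implies $\dim (X) \leq 2 r + 5$, with no parity condition.
Second, once $X$ is known to be finite dimensional,
it has a cohomologically essential map to a ball.
We pull back a sum of line bundles from a product of $2$-spheres
embedded in that ball.
Its top Chern class is nonzero, though it may be torsion,
and this excludes $\dim (X) = 2 r + 5$.
The use of Chern classes on closed subsets to bound $\rc (C (X))$ from below
is due to Elliott and Niu~\cite{EN}, who worked rationally.
Sums of line bundles over products of $2$-spheres
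go back, in this subject, to Villadsen~\cite{Vl}.
A similar test object, a sum of line bundles over a torus
embedded as a hypersurface in a cube,
is used for crossed products and simple AH~algebras in \cite{OAI} and~\cite{EN2}.

For the upper bound we must go one step beyond the stable range,
for elements whose ranks are not constant.
The point is that, after cutting down the smaller element,
all obstructions lie over finitely many \emph{disjoint closed} sets
on which both ranks are constant.
Over these sets the only obstruction is a Chern class.
The rest of $X$ is handled by the following result of Robert and Tikuisis,
which we state for compact spaces.

\begin{thm}[Theorem~3.2 of~\cite{RT}]\label{T_RT}
Let $X$ be a finite dimensional \chs, let $F \subset X$ be closed,
and let $H$ and $H'$ be countably generated Hilbert $C (X)$-modules whose fibers satisfy
\[
\dim (H' |_x) \geq \dim (H |_x) + \frac{\dim (X) - 1}{2}
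\qquad \text{for all $x \in X \setminus F$.}
\]
Then every embedding of Hilbert $C (F)$-modules $H |_F \to H' |_F$
extends to an embedding of Hilbert $C (X)$-modules $H \to H'$.
\end{thm}

Throughout, $X$ is nonempty, vector bundles are complex and of constant rank,
and $\theta^n$ is the trivial bundle of rank~$n$.
We write $\cH^*$ for \v{C}ech cohomology with integer coefficients,
for which see Chapters IX and~X of~\cite{ES}.
If $\dim (X) \leq d$ and $Y \subset X$ is closed,
then $\dim (Y) \leq d$ and $\cH^j (X, Y) = 0$ for $j > d$.
In particular,
\begin{equation}\label{Eq_Onto}
\cH^d (X) \to \cH^d (Y) \quad \text{is surjective.}
\end{equation}
As in~\cite{Ph}, we use the fact (Theorem~2.2 in Chapter~3 of~\cite{Prs})
that $\dim (X) \leq d$ if and only if
every continuous map from a closed subset of $X$ to $S^d$ extends over~$X$.

\section{Consequences of comparison}\label{Sec_Conseq}

This section shows that a bound on $\rc (C (X))$
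bounds $\dim (X)$ and forces Chern classes to vanish.
It is easier to keep track of rank gaps than of the radius itself.

\begin{cnv}\label{Cv_Gap}
Let $g \in \Nz$.
A \chs~$X$ has \emph{comparison with gap~$g$} if $a \precsim b$
for all $n \in \N$ and all $a, b \in C (X, M_n)_{+}$ such that
$\rank (a (x)) + g \leq \rank (b (x))$ for every $x \in X$.
\end{cnv}

\begin{lem}[Lemma~2.6 of~\cite{Ph}; see also Corollary~2.4 of~\cite{EN}]\label{L_Gap}
For a \chs~$X$, the number $\rc (C (X))$ is the least $r \in \Nz$
for which $X$ has comparison with gap $r + 1$,
and is $\infty$ if there is no such~$r$.
\end{lem}

\begin{lem}\label{L_Frame}
Suppose that the \chs~$X$ has comparison with gap~$g$.
Let $Y \subset X$ be closed,
and let $p \in C (Y, M_n)$ be a projection of constant rank $k > g$.
Then there is a continuous family of injective linear maps
$w (x) \colon \C^{k - g} \to \C^n$, defined for all $x \in X$,
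such that $p (y) w (y) = w (y)$ for $y \in Y$.
\end{lem}

\begin{proof}
Lift $p$ to $b_0 \in C (X, M_n)_{+}$.
The set $U = \{ x \in X \colon \rank (b_0 (x)) \geq k \}$ is open and contains~$Y$.
Choose a continuous function $h \colon X \to [0, 1]$
which is $0$ on $Y$ and $1$ off~$U$, and set $b = b_0 + h \cdot 1$.
Then $b |_Y = p$ and $\rank (b (x)) \geq k$ for all $x \in X$.

Let $e$ be the constant projection onto $\C^{k - g} \subset \C^n$.
By hypothesis $e \precsim b$,
so there is $v \in C (X, M_n)$ with $\| v^* b v - e \| < 1$.
For $x \in X$ and a unit vector $\eta \in \C^{k - g}$ we get
$\langle b (x) v (x) \eta, \, v (x) \eta \rangle > 0$,
whence $b (x) v (x) \eta \neq 0$.
Take $w (x)$ to be the restriction of $b (x) v (x)$ to $\C^{k - g}$.
\end{proof}

Part~(\ref{I_Conseq_Chern}) below is an integral form of the obstruction in~\cite{EN}.
Part~(\ref{I_Conseq_Dim}) starts from the same projection
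as Proposition~2.8 of~\cite{Ph}.
We extend the unit vector rather than the line it spans,
so no circle valued function has to be removed afterwards.

\begin{prp}\label{P_Conseq}
Suppose that the \chs~$X$ has comparison with gap~$g$.
Then:
\begin{enumerate}
\item\label{I_Conseq_Chern}
$X$ carries no nonzero $c_{g + 1}$.
\item\label{I_Conseq_Dim}
$\dim (X) \leq 2 g + 3$.
\end{enumerate}
\end{prp}

\begin{proof}
For~(\ref{I_Conseq_Chern}),
let $E$ be a vector bundle of rank $k$ over a closed set $Y \subset X$.
If $k \leq g$ then $c_{g + 1} (E) = 0$.
Otherwise, realize $E$ as the range of a projection and apply Lemma~\ref{L_Frame}.
This gives $E \cong \theta^{k - g} \oplus G$ with $\rank (G) = g$,
so $c_{g + 1} (E) = c_{g + 1} (G) = 0$.

For~(\ref{I_Conseq_Dim}), let $Y \subset X$ be closed,
and let $\xi_0$ be a continuous map from $Y$
to the unit sphere $S^{2 g + 3}$ of $\C^{g + 2}$.
We must extend $\xi_0$ over~$X$.
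For $y \in Y$ let $p (y)$ be the projection onto $\xi_0 (y)^{\perp}$,
which has rank $g + 1$.
Lemma~\ref{L_Frame} provides a nowhere zero continuous map
$\eta \colon X \to \C^{g + 2}$ with $\eta (y) \perp \xi_0 (y)$ for $y \in Y$.
Extend $\xi_0$ to a continuous map $\xi_1 \colon X \to \C^{g + 2}$.
The set $U$ of points at which $\xi_1$ and $\eta$ are linearly independent
is open and contains~$Y$.
Choose a continuous function $f \colon X \to [0, 1]$
which is $1$ on $Y$ and $0$ off~$U$.
Then $\xi = f \xi_1 + (1 - f) \eta$ is nonzero on $U$ by linear independence,
and is equal to $\eta$ off~$U$.
So $\xi / \| \xi \|$ is the required extension.
\end{proof}

\section{Chern classes and covering dimension}\label{Sec_Chern}

This section is purely topological.
Its main result, Proposition~\ref{P_Carry},
says that a finite dimensional space carries nonzero Chern classes
in all even degrees below its dimension.
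The three lemmas are classical for finite complexes.
We include the passage to \chs{s}, which need not be metrizable.

\begin{lem}\label{L_Nerve}
Let $X$ be a \chs{} with $\dim (X) \leq d$, and let $Y \subset X$ be closed.
Let $(P, Q)$ be a finite simplicial pair,
let $f \colon (X, Y) \to (P, Q)$ be continuous,
and let $\alpha \in \cH^j (P, Q)$ satisfy $f^* (\alpha) = 0$.
Then there are a finite simplicial pair $(K, L)$ with $\dim (K) \leq d$
and continuous maps $\kappa \colon (X, Y) \to (K, L)$
and $\psi \colon (K, L) \to (P, Q)$
such that $\psi^* (\alpha) = 0$
and $\psi \circ \kappa$ is homotopic to $f$ as a map of pairs.
If $Y$ is empty, so is~$L$.
\end{lem}

\begin{proof}
Let $\mathcal{U}$ be the cover of $X$ by the preimages under $f$
of the open stars of the vertices of~$P$.
Its nerve over $(X, Y)$ is a subpair of $(P, Q)$.
The group $\cH^j (X, Y)$ is the direct limit of the cohomology groups
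of the nerves of finite open covers,
and $f^* (\alpha)$ is represented by the restriction of $\alpha$
to the nerve of~$\mathcal{U}$.
So $\alpha$ becomes zero on the nerve $(K, L)$
of some finite open refinement $\mathcal{V}$ of~$\mathcal{U}$.
Refining further, we may assume that $\dim (K) \leq d$.
Let $\psi$ be a simplicial map given by the refinement,
and let $\kappa$ be given by a partition of unity subordinate to~$\mathcal{V}$.
For every $x \in X$, the point $\psi (\kappa (x))$
lies in the smallest simplex of $P$ containing $f (x)$.
The straight line homotopy therefore joins $\psi \circ \kappa$ to~$f$
through maps of pairs.
\end{proof}

The next lemma is a form of Alexandroff's theorem
that covering dimension, when finite, is equal to integral cohomological dimension.
We write $D^d$ for the closed unit ball in~$\R^d$.

\begin{lem}\label{L_Essential}
Let $X$ be a \chs{} with $\dim (X) = d$, where $2 \leq d < \infty$,
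and let $u$ be a generator of $\cH^d (D^d, S^{d - 1})$.
Then there are a closed set $Y \subset X$ and a continuous map
$f \colon (X, Y) \to (D^d, S^{d - 1})$ such that $f^* (u) \neq 0$.
\end{lem}

\begin{proof}
Since $\dim (X) > d - 1$, there are a closed set $Y \subset X$
and a continuous map $\xi \colon Y \to S^{d - 1}$ which does not extend over~$X$.
Extend it to $f \colon X \to D^d$.
Suppose that $f^* (u) = 0$, and let $(K, L)$, $\kappa$, and $\psi$
be as in Lemma~\ref{L_Nerve}.
Up to sign, $\psi^* (u) \in \cH^d (K, L)$ is the coboundary of the pullback
under $\psi |_L$ of a generator of $\cH^{d - 1} (S^{d - 1})$.
This class is zero and $\dim (K) \leq d$,
so by the Hopf extension theorem (Section~8.1 of~\cite{Sp})
the map $\psi |_L$ extends to a map $K \to S^{d - 1}$.
Thus $\xi$ is homotopic to a map $Y \to S^{d - 1}$ which extends over~$X$.
By Borsuk's homotopy extension theorem, $\xi$ itself extends, a contradiction.
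\end{proof}

\begin{prp}\label{P_Carry}
Let $X$ be a \chs, let $m \in \N$, and suppose that $2 m < \dim (X) < \infty$.
Then $X$ carries a nonzero~$c_m$.
\end{prp}

\begin{proof}
Set $d = \dim (X)$, $k = d - 2 m$, and $M = (S^2)^m$.
Let $E_0$ be the direct sum of the pullbacks of the Hopf line bundle
under the $m$ coordinate projections $M \to S^2$.
Then $\omega = c_m (E_0)$ generates $\cH^{2 m} (M)$.

The space $S^2 \times \R$ is homeomorphic to an open subset of~$\R^3$.
Hence $(S^2)^{j + 1} \times \R$ is homeomorphic to an open subset
of $(S^2)^j \times \R \times \R^2$.
By induction, $M \times \R$ is homeomorphic to an open subset of $\R^{2 m + 1}$.
Since $k \geq 1$, we can therefore identify $M \times \R^k$
with an open subset of the interior of~$D^d$.
Define compact subsets of $D^d$ by
\[
N = M \times D^k,
\qquad
\partial N = M \times S^{k - 1},
\qquad \text{and} \qquad
T = D^d \setminus (N \setminus \partial N).
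\]
Then $N \cup T = D^d$, $N \cap T = \partial N$, and $S^{d - 1} \subset T$.

Let $u$, $Y$, and $f$ be as in Lemma~\ref{L_Essential}.
If $B$ is a small open ball in $N \setminus \partial N$, then
$\cH^d (D^d, D^d \setminus B) \to \cH^d (D^d, S^{d - 1})$ is an isomorphism
which factors through $\cH^d (D^d, T)$.
So $u$ is the image of some $w \in \cH^d (D^d, T)$.
Let $\pi \colon N \to M$ be the projection.
By the K\"{u}nneth formula, the restriction of $w$ to $(N, \partial N)$
has the form $\pi^* (\omega) \smile \tau$ for some $\tau \in \cH^k (N, \partial N)$.

Set $F = f^{-1} (N)$ and $Z = f^{-1} (T)$.
Then $Y \subset Z$, and $f^* (w) \in \cH^d (X, Z)$ is not zero
because its image in $\cH^d (X, Y)$ is $f^* (u)$.
Since $F$ and $Z$ are closed and cover~$X$,
the strong excision property of \v{C}ech cohomology says that restriction
$\cH^d (X, Z) \to \cH^d (F, F \cap Z)$ is an isomorphism.
Writing $f_0 \colon (F, F \cap Z) \to (N, \partial N)$ for the restriction of~$f$,
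we conclude that
\[
(\pi \circ f_0)^* (\omega) \smile f_0^* (\tau) \neq 0.
\]
So the bundle $E = (\pi \circ f_0)^* (E_0)$ over $F$ satisfies
$c_m (E) = (\pi \circ f_0)^* (\omega) \neq 0$.
\end{proof}

For vector bundles $E$ and $E'$ over the same \chs, we write
$c_m (E' - E) = c_m (E' \oplus E^{\perp})$,
where $E^{\perp}$ is any bundle such that $E \oplus E^{\perp}$ is trivial.
By the Whitney formula, this does not depend on the choice of~$E^{\perp}$.

\begin{lem}\label{L_Embed}
Let $m \in \N$, let $X$ be a \chs{} with $\dim (X) \leq 2 m$,
and let $E$ and $E'$ be vector bundles over $X$ with $\rank (E') = \rank (E) + m - 1$.
Then $E$ is isomorphic to a subbundle of $E'$ if and only if $c_m (E' - E) = 0$.
\end{lem}

\begin{proof}
If $E' \cong E \oplus G$, then $\rank (G) = m - 1$, so $c_m (E' - E) = c_m (G) = 0$.

For the converse we may assume that $k = \rank (E)$ is at least~$1$.
For large~$n$, the two bundles are the pullbacks of the tautological bundles
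under a map from $X$ to the product of Grassmannians
$P = \Gr_k (\C^n) \times \Gr_{k + m - 1} (\C^n)$.
Triangulate $P$, and apply Lemma~\ref{L_Nerve}, with $Y$ and $Q$ empty,
to the $m$-th Chern class of the difference of the tautological bundles.
Since homotopic maps give isomorphic pullbacks,
this reduces us to the case that $X$ is a finite complex of dimension at most $2 m$.

Over such a complex, the following statements hold.
\begin{enumerate}
\item[(a)]
A bundle of rank at least $m$ is the direct sum
of a bundle of rank $m$ and a trivial bundle.
\item[(b)]
Stably isomorphic bundles of the same rank, at least~$m$, are isomorphic.
\item[(c)]
A bundle of rank $m$ whose class $c_m$ is zero has a nowhere zero section.
\end{enumerate}
The first two are Theorems 1.2 and~1.5 in Chapter~9 of~\cite{Hs}.
The third holds because $c_m$ is the Euler class,
which in these dimensions is the only obstruction
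(Sections 12 and~14 of~\cite{MS}).

Write $E \oplus E^{\perp} \cong \theta^n$.
Then $E' \oplus E^{\perp}$ has rank $n + m - 1$,
so by~(a) it is isomorphic to $G_0 \oplus \theta^{n - 1}$ with $\rank (G_0) = m$.
We have $c_m (G_0) = c_m (E' - E) = 0$,
so $G_0 \cong G \oplus \theta^1$ for some~$G$, by~(c).
Adding $E$ gives $E' \oplus \theta^n \cong E \oplus G \oplus \theta^n$.
Since $\rank (E') = k + m - 1 \geq m$,
it follows from~(b) that $E' \cong E \oplus G$.
\end{proof}

\section{From Chern classes to the radius of comparison}\label{Sec_Main}

We first decide when $a \precsim b$
if the rank gap is one less than the stable range requires.
Let $a \in C (X, M_n)_{+}$, and let $Y \subset X$ be a closed set
on which $a$ has constant rank.
The nonzero eigenvalues of $a$ are bounded away from zero on~$Y$,
so the ranges of the matrices $a (y)$ form a vector bundle over~$Y$.
We call it $E_{a, Y}$.
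The case $g = 0$ of the next proposition is contained in the description
of the Cuntz semigroup for $\dim (X) \leq 3$ in~\cite{RT}.

\begin{prp}\label{P_Critical}
Let $g \in \Nz$, let $X$ be a \chs{} with $\dim (X) \leq 2 g + 3$,
and let $a, b \in C (X, M_n)_{+}$ satisfy
$\rank (a (x)) + g \leq \rank (b (x))$ for all $x \in X$.
Call a closed set $Y \subset X$ \emph{critical}
if the ranks of $a$ and $b$ are constant on $Y$ and differ there by exactly~$g$.
Then the following are equivalent.
\begin{enumerate}
\item\label{I_Crit_Cuntz}
$a \precsim b$.
\item\label{I_Crit_Emb}
For every critical set~$Y$,
the bundle $E_{a, Y}$ is isomorphic to a subbundle of $E_{b, Y}$.
\end{enumerate}
If $\dim (X) \leq 2 g + 2$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item\label{I_Crit_Chern}
For every critical set~$Y$, we have $c_{g + 1} (E_{b, Y} - E_{a, Y}) = 0$.
\end{enumerate}
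\end{prp}

\begin{proof}
When $\dim (X) \leq 2 g + 2$,
the equivalence of (\ref{I_Crit_Emb}) and~(\ref{I_Crit_Chern})
is Lemma~\ref{L_Embed} with $m = g + 1$.
On a critical set, $a$ and $b$ are Cuntz equivalent to their range projections,
and Cuntz subequivalence of projections is Murray-von Neumann subequivalence.
So (\ref{I_Crit_Cuntz}) implies~(\ref{I_Crit_Emb}).

Assume~(\ref{I_Crit_Emb}).
Let $\ep > 0$ and set $a_0 = (a - \ep)_{+}$.
It suffices to prove that $a_0 \precsim b$.
Let $\lambda_1 (x) \geq \cdots \geq \lambda_n (x)$ be the eigenvalues of $a (x)$,
and put $\lambda_0 (x) = \ep$.
For $k = 0, 1, \ldots, n$, define
\[
F_k = \bigl\{ x \in X \colon
 \lambda_k (x) \geq \ep \ \text{and} \ \rank (b (x)) \leq k + g \bigr\}.
\]
This set is closed, because $\lambda_k$ is continuous
and rank is lower semicontinuous.
For $x \in F_k$ we have
\[
k \leq \rank (a (x)) \leq \rank (b (x)) - g \leq k.
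\]
So the sets $F_k$ are critical and pairwise disjoint.
Let $F$ be their union.
If $x \in X \setminus F$ and $k = \rank (a_0 (x))$,
then $\lambda_k (x) \geq \ep$ and $x \notin F_k$.
Therefore
\begin{equation}\label{Eq_OffF}
\rank (b (x)) \geq \rank (a_0 (x)) + g + 1
 \geq \rank (a_0 (x)) + \frac{\dim (X) - 1}{2}.
\end{equation}

For $c \in C (X, M_n)_{+}$, let $H_c$ be the Hilbert $C (X)$-module
$\overline{c \, C (X)^n}$.
Its fiber at $x$ is the range of $c (x)$,
and its restriction to a closed set $Y$ is $H_{c |_Y}$.
The modules $H_a |_{F_k}$ and $H_b |_{F_k}$
consist of the continuous sections of $E_{a, F_k}$ and $E_{b, F_k}$.
By~(\ref{I_Crit_Emb}) and polar decomposition,
the first embeds isometrically in the second.
Since $H_{a_0} \subset H_a$ and the closed sets $F_k$ are disjoint,
we get an embedding $H_{a_0} |_F \to H_b |_F$.
By (\ref{Eq_OffF}) and Theorem~\ref{T_RT}, there is an embedding $H_{a_0} \to H_b$.
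Apply it to the columns of $a_0^{1/2}$.
The resulting vectors are the columns of a matrix $s \in \overline{b \, C (X, M_n)}$
with $s^* s = a_0$.
Then $s s^*$ is in the hereditary subalgebra generated by~$b$,
so $a_0 \sim s s^* \precsim b$.
\end{proof}

We can now characterize comparison with a given gap.
For $g = 0$ the conditions below say that $\dim (X) \leq 2$
and $\cH^2 (Y) = 0$ for all closed $Y \subset X$,
and we recover a result of Robert~\cite{Rb}.

\begin{thm}\label{T_Gap}
Let $X$ be a \chs{} and let $g \in \Nz$.
Then $X$ has comparison with gap $g$ if and only if
$\dim (X) \leq 2 g + 2$ and $X$ carries no nonzero $c_{g + 1}$.
\end{thm}

\begin{proof}
Suppose that $X$ has comparison with gap~$g$.
By Proposition~\ref{P_Conseq},
$X$ carries no nonzero $c_{g + 1}$ and $\dim (X) \leq 2 g + 3$.
Proposition~\ref{P_Carry}, with $m = g + 1$, now rules out $\dim (X) = 2 g + 3$.

Conversely, suppose that the two conditions hold,
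and let $a$ and $b$ be as in Convention~\ref{Cv_Gap}.
For any critical set~$Y$, the class $c_{g + 1} (E_{b, Y} - E_{a, Y})$
is the Chern class of the vector bundle $E_{b, Y} \oplus E_{a, Y}^{\perp}$,
so it is zero.
Thus $a \precsim b$ by Proposition~\ref{P_Critical}.
\end{proof}

\begin{thm}\label{T_Main}
Let $X$ be a \chs.
\begin{enumerate}
\item\label{I_Main_Small}
If $\dim (X) \leq 3$, then $\rc (C (X)) = 0$.
\item\label{I_Main_Odd}
If $\dim (X) = 2 m + 1$ with $m \geq 1$, then $\rc (C (X)) = m - 1$.
\item\label{I_Main_EvenYes}
If $\dim (X) = 2 m$ with $m \geq 2$, and $X$ carries a nonzero~$c_m$,
then $\rc (C (X)) = m - 1$.
\item\label{I_Main_EvenNo}
If $\dim (X) = 2 m$ with $m \geq 2$, and $X$ carries no nonzero~$c_m$,
then $\rc (C (X)) = m - 2$.
\item\label{I_Main_Inf}
If $\dim (X) = \infty$, then $\rc (C (X)) = \infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $r \in \Nz$.
By Lemma~\ref{L_Gap} and Theorem~\ref{T_Gap},
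we have $\rc (C (X)) \leq r$ if and only if
$\dim (X) \leq 2 r + 4$ and $X$ carries no nonzero $c_{r + 2}$.
The second condition is automatic when $\dim (X) \leq 2 r + 3$.
In each of the five cases, take the least $r$ for which both conditions hold.
\end{proof}

\begin{cor}\label{C_Bound}
For every \chs~$X$, we have $\rc (C (X)) \geq \frac{1}{2} \bigl( \dim (X) - 4 \bigr)$.
\end{cor}

The finite dimensional cases of Theorem~\ref{T_Main} can be combined into one formula.

\begin{cor}\label{C_Formula}
Let $X$ be a finite dimensional \chs.
Let $\gamma (X)$ be the largest $m \in \N$ such that $X$ carries a nonzero~$c_m$,
with $\gamma (X) = 0$ if there is none.
Then $\rc (C (X)) = \max (0, \, \gamma (X) - 1)$.
\end{cor}

\begin{proof}
We have $2 \gamma (X) \leq \dim (X)$,
and Proposition~\ref{P_Carry} gives $\gamma (X) \geq m$ whenever $2 m < \dim (X)$.
So $\gamma (X) \leq 1$ in case~(\ref{I_Main_Small}) of Theorem~\ref{T_Main},
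$\gamma (X) = m$ in cases (\ref{I_Main_Odd}) and~(\ref{I_Main_EvenYes}),
and $\gamma (X) = m - 1$ in case~(\ref{I_Main_EvenNo}).
\end{proof}

Finite dimensionality is needed here.
As pointed out in~\cite{Ph}, Theorem~7.1 of~\cite{Dr} gives
an infinite dimensional compact metric space $X$
of integral cohomological dimension at most~$3$.
It has $\gamma (X) \leq 1$ and $\rc (C (X)) = \infty$.

\section{Spaces of even dimension}\label{Sec_Even}

For most spaces, the choice between
cases (\ref{I_Main_EvenYes}) and~(\ref{I_Main_EvenNo}) of Theorem~\ref{T_Main}
can be made from a single cohomology group.
We use Bott's theorem that the classes $c_m (E)$,
for vector bundles $E$ over $S^{2 m}$,
are exactly the elements of $(m - 1)! \, \cH^{2 m} (S^{2 m})$.
(See Section~9 in Chapter~20 of~\cite{Hs}.)

\begin{cor}\label{C_Cohom}
Let $X$ be a \chs{} with $\dim (X) = 2 m \geq 4$.
\begin{enumerate}
\item\label{I_Cohom_Zero}
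If $\cH^{2 m} (X) = 0$, then $\rc (C (X)) = m - 2$.
\item\label{I_Cohom_Big}
If $(m - 1)! \, \cH^{2 m} (X) \neq 0$, then $\rc (C (X)) = m - 1$.
\end{enumerate}
One of these cases applies whenever $\cH^{2 m} (X)$
has no element of prime order $p < m$, and in particular whenever $\dim (X) = 4$.
\end{cor}

\begin{proof}
In case~(\ref{I_Cohom_Zero}),
we have $\cH^{2 m} (Y) = 0$ for every closed $Y \subset X$, by~(\ref{Eq_Onto}).
So $X$ carries no nonzero~$c_m$.

In case~(\ref{I_Cohom_Big}),
choose $\alpha \in \cH^{2 m} (X)$ with $(m - 1)! \, \alpha \neq 0$.
This class comes from a nerve of dimension at most $2 m$.
By the Hopf classification theorem for that nerve (Section~8.1 of~\cite{Sp}),
there is a continuous map $f \colon X \to S^{2 m}$
such that $\alpha = f^* (\iota)$ for a generator $\iota$ of $\cH^{2 m} (S^{2 m})$.
Choose $E$ over $S^{2 m}$ with $c_m (E) = (m - 1)! \, \iota$.
Then $c_m (f^* (E)) \neq 0$.
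\end{proof}

This proves the statements about manifolds made in the introduction.
In particular, for $m \geq 2$,
\[
\rc \bigl( C ([0, 1]^{2 m}) \bigr) = m - 2
\qquad \text{and} \qquad
\rc \bigl( C (S^{2 m}) \bigr) = m - 1,
\]
so both Corollary~\ref{C_Bound} and~(\ref{Eq_Upper}) are sharp
in every even dimension $2 m \geq 4$.
Taking a product with an interval removes the dependence on anything but dimension.

\begin{cor}\label{C_Product}
Let $X$ be a \chs{} with $\dim (X) = d$, where $2 \leq d < \infty$.
Then $\rc \bigl( C (X \times [0, 1]) \bigr) = \lfloor d / 2 \rfloor - 1$, and
\[
\dim (X) = \rc \bigl( C (X \times [0, 1]) \bigr)
  + \rc \bigl( C (X \times [0, 1]^2) \bigr) + 2.
\]
\end{cor}

\begin{proof}
By Morita's theorem~\cite{Mr}, $\dim (X \times [0, 1]) = d + 1$.
For even~$d$, use Theorem~\ref{T_Main}(\ref{I_Main_Odd}).
For odd~$d$, use Corollary~\ref{C_Cohom}(\ref{I_Cohom_Zero})
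and $\cH^{d + 1} (X \times [0, 1]) \cong \cH^{d + 1} (X) = 0$.
The second formula follows by applying the first to $X$ and to $X \times [0, 1]$.
\end{proof}

For a finite complex, only finitely many closed subsets need to be examined.

\begin{prp}\label{P_Complex}
Let $X$ be a finite simplicial complex of dimension $2 m \geq 4$.
Then $\rc (C (X)) = m - 1$ if and only if there is a vector bundle $E$
with $c_m (E) \neq 0$ over some union of closed $2 m$-simplices of~$X$.
\end{prp}

\begin{proof}
Let $Y \subset X$ be closed,
and let $Y_0$ be the union of the closed $2 m$-simplices contained in~$Y$.
By Theorem~\ref{T_Main}, it suffices to show that
$\cH^{2 m} (Y) \to \cH^{2 m} (Y_0)$ is injective.
From the interior of each of the other $2 m$-simplices,
remove a small open ball disjoint from~$Y$.
The remaining space $X_0$ contains~$Y$,
and deformation retracts onto the union of $Y_0$ and the $(2 m - 1)$-skeleton of~$X$.
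This union has the same simplicial cochains and coboundaries in degree $2 m$ as~$Y_0$.
So the composition
\[
\cH^{2 m} (X_0) \longrightarrow \cH^{2 m} (Y) \longrightarrow \cH^{2 m} (Y_0)
\]
is an isomorphism.
The first map is surjective by~(\ref{Eq_Onto}), so the second is injective.
\end{proof}

We finish with examples in the case left open by Corollary~\ref{C_Cohom}.

\begin{lem}\label{L_OneCell}
Let $X$ be a finite CW~complex of dimension $2 m \geq 4$.
Suppose that $X$ has exactly one $2 m$-cell, that this cell is dense,
and that the $(2 m - 1)$-skeleton $A$ is a wedge of odd dimensional spheres.
Then $\rc (C (X)) = m - 2$ if and only if $(m - 1)! \, \cH^{2 m} (X) = 0$.
\end{lem}

\begin{proof}
One direction is Corollary~\ref{C_Cohom}(\ref{I_Cohom_Big}).
Suppose that $(m - 1)! \, \cH^{2 m} (X) = 0$.
A proper closed subset $Y$ misses a small open ball in the top cell.
The complement of this ball deformation retracts onto~$A$,
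so $\cH^{2 m} (Y) = 0$ by~(\ref{Eq_Onto}).
It remains to consider bundles $E$ over $X$ itself.
Since $\widetilde{K}^0 (A) = 0$,
the map $\widetilde{K}^0 (X / A) \to \widetilde{K}^0 (X)$ is surjective.
So, up to trivial summands, $E$ is pulled back from $X / A \cong S^{2 m}$.
By Bott's theorem, $c_m (E) \in (m - 1)! \, \cH^{2 m} (X) = 0$.
\end{proof}

\begin{exa}\label{E_Moore}
For $m, k \geq 2$, let $X_k = S^{2 m - 1} \cup_k D^{2 m}$,
the cell being attached by a map of degree~$k$.
Then $\cH^{2 m} (X_k) \cong \Z / k \Z$.
By Lemma~\ref{L_OneCell}, $\rc (C (X_k))$ is $m - 2$ if $k$ divides $(m - 1)!$,
and is $m - 1$ otherwise.
\end{exa}

\begin{exa}\label{E_Nonorientable}
For $m \geq 3$, both values occur among closed nonorientable manifolds
of dimension $2 m$.
Over $\RP^{2 m}$, let $L$ be the complexification of the tautological line bundle.
Then $c_m (L^{\oplus m}) = c_1 (L)^m \neq 0$,
so $\rc (C (\RP^{2 m})) = m - 1$.
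On the other hand, let $W$ be the mapping torus of a reflection of $S^{2 m - 1}$.
It is obtained from $S^1 \vee S^{2 m - 1}$ by attaching one dense $2 m$-cell,
and $\cH^{2 m} (W) \cong \Z / 2 \Z$.
So $\rc (C (W)) = m - 2$ by Lemma~\ref{L_OneCell}.
\end{exa}

\begin{exa}\label{E_Homotopy}
Let $m \geq 3$, and let $X$ be $\RP^{2 m}$ with a cone attached along $\RP^{2 m - 2}$.
Then $\dim (X) = 2 m$, and $X$ is homotopy equivalent to
$\RP^{2 m} / \RP^{2 m - 2}$, hence to the space $X_2$ of Example~\ref{E_Moore}.
Since $X$ contains $\RP^{2 m}$, it carries a nonzero~$c_m$.
Thus
\[
\rc (C (X)) = m - 1
\qquad \text{and} \qquad
\rc (C (X_2)) = m - 2.
\]
By homotopy invariance, $c_m (E) = 0$ for every vector bundle $E$ defined on all of~$X$.
So the closed subsets in Theorem~\ref{T_Main} cannot be dispensed with,
even for finite complexes.
\end{exa}

\begin{thebibliography}{99}

\bibitem{BRTTW}
B.~Blackadar, L.~Robert, A.~P.\ Tikuisis, A.~S.\ Toms, and W.~Winter,
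\emph{An algebraic approach to the radius of comparison},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{364} (2012), 3657--3674.

\bibitem{Dr}
A.~N.\ Dranishnikov,
\emph{Cohomological dimension theory of compact metric spaces},
arXiv:math/0501523.

\bibitem{ES}
S.~Eilenberg and N.~Steenrod,
\emph{Foundations of Algebraic Topology},
Princeton University Press, 1952.

\bibitem{EN}
G.~A.\ Elliott and Z.~Niu,
\emph{On the radius of comparison of a commutative C*-algebra},
Canad.\ Math.\ Bull.\ \textbf{56} (2013), 737--744.

\bibitem{EN2}
G.~A.\ Elliott and Z.~Niu,
\emph{Mean dimension and radius of comparison},
arXiv:2610.11143.

\bibitem{Hs}
D.~Husemoller,
\emph{Fibre Bundles}, 3rd ed.,
Graduate Texts in Mathematics~20, Springer, 1994.

\bibitem{MS}
J.~W.\ Milnor and J.~D.\ Stasheff,
\emph{Characteristic Classes},
Annals of Mathematics Studies~76, Princeton University Press, 1974.

\bibitem{Mr}
K.~Morita,
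\emph{On the dimension of product spaces},
Amer.\ J.\ Math.\ \textbf{75} (1953), 205--223.

\bibitem{OAI}
OpenAI,
\emph{Radius of comparison equals half the mean dimension},
preprint, 25~September 2026, github.com/openai/math.

\bibitem{Prs}
A.~R.\ Pears,
\emph{Dimension Theory of General Spaces},
Cambridge University Press, 1975.

\bibitem{Ph}
N.~C.\ Phillips,
\emph{The radius of comparison of $C (X)$},
arXiv:2309.08786.

\bibitem{Rb}
L.~Robert,
\emph{The Cuntz semigroup of some spaces of dimension at most two},
C.~R.\ Math.\ Acad.\ Sci.\ Soc.\ R.\ Can.\ \textbf{35} (2013), 22--32.

\bibitem{RT}
L.~Robert and A.~Tikuisis,
\emph{Hilbert C*-modules over a commutative C*-algebra},
Proc.\ London Math.\ Soc.\ (3) \textbf{102} (2011), 229--256;
arXiv:0910.2967.

\bibitem{Sp}
E.~H.\ Spanier,
\emph{Algebraic Topology},
McGraw-Hill, 1966.

\bibitem{Tms1}
A.~S.\ Toms,
\emph{Flat dimension growth for C*-algebras},
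J.~Funct.\ Anal.\ \textbf{238} (2006), 678--708.

\bibitem{Tms2}
A.~S.\ Toms,
\emph{Comparison theory and smooth minimal C*-dynamics},
Comm.\ Math.\ Phys.\ \textbf{289} (2009), 401--433.

\bibitem{Vl}
J.~Villadsen,
\emph{Simple C*-algebras with perforation},
J.~Funct.\ Anal.\ \textbf{154} (1998), 110--116.

\end{thebibliography}

\end{document}
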